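\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Nin}{N_{\mathrm{in}}}
\newcommand{\cover}{\mathcal{C}}
\newcommand{\family}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\begin{document}

\title{Euclidean $k$-Center with Extra Centers\\ Below and Above $\sqrt{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Opening more than $k$ centers is a standard way to obtain better clusterings. For the Euclidean
$k$-center problem on $n$ points in arbitrary dimension, $O(k)$ centers suffice to come within any
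factor $c>\sqrt2$ of the optimal radius, and $O(k\log n)$ centers suffice for any $c>1$. The second
bound is that of the greedy algorithm for general set cover.

We show that Euclidean geometry allows essentially no improvement on it. For every $c<\sqrt2$ and
$\eps>0$, no polynomial-time algorithm achieves the factor $c$ with $k(\log n)^{1-\eps}$ centers,
unless NP has randomized quasi-polynomial-time algorithms. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$,
the approximation threshold with $O(k)$ centers is exactly $\sqrt2$. Both results hold in dimension
$O(\log n)$, whether or not the centers have to be input points. Unconditionally, the covering linear
program has integrality gap $\log n/(\log\log n)^{O(1)}$ even if the integral solution may enlarge the
radius by the factor $c$.

These results follow from a lifting theorem. It turns any hypergraph into a point set whose covering
number, at every radius between $1$ and $c$, is proportional to the vertex cover number of the
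hypergraph. The logarithm of the number of points is nearly linear in the size of the edges.
\end{abstract}

\section{Introduction}

\paragraph{Motivation}
The $k$-center problem asks for $k$ balls of the smallest possible common radius that cover a given set
of $n$ points. The farthest-first traversal gives a $2$-approximation~\cite{gonzalez}, and a
$1.82$-approximation is NP-hard already in the Euclidean plane~\cite{fg}. Since the number of clusters
is rarely a strict requirement, it is natural to relax it. A \emph{$(c,\beta)$-approximation} may use
$\beta k$ balls, and its radius must be at most $c$ times the optimal radius for $k$ balls.

The effect of this relaxation is understood at two extremes. In Euclidean spaces of fixed dimension, the
shifting technique brings both $c$ and $\beta$ arbitrarily close to $1$~\cite{hm}. In general metric
spaces, every $c<2$ requires $\beta=\Omega(\log n)$ unless $\mathrm{P}=\mathrm{NP}$, because the
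problem contains dominating set~\cite{hn,feige,ds}. For Euclidean spaces of high dimension, a packing
argument gives a constant $\beta$ when $c>\sqrt2$, and coresets give $\beta=O(\log n)$ when $c>1$.

This leaves the question of how many centers are needed for $1<c<\sqrt2$, and in particular whether $O(k)$
centers allow a $(1+\eps)$-approximation of the radius. For Euclidean $k$-means, the corresponding
question has a positive answer~\cite{mmsw}. To our knowledge, a positive answer for $k$-center had not
been ruled out for any fixed $c>1$.

\paragraph{Contribution}
We determine the best achievable $\beta$ for every $1<c<\sqrt2$, up to a factor $(\log n)^{\eps}$. Unless
NP has randomized quasi-polynomial-time algorithms, there is no polynomial-time
$(c,(\log n)^{1-\eps})$-approximation. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is no
polynomial-time $(c,O(1))$-approximation (Theorem~\ref{thm:main}). Thus, high-dimensional Euclidean space
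shows essentially the same jump from constant to logarithmic as general metric spaces, at $\sqrt2$ instead of $2$.
We also obtain a nearly logarithmic integrality gap (Theorem~\ref{thm:gap}), and we show that the
threshold in $\ell_p$ is $2^{1/p}$ for $1\le p\le2$ (Corollary~\ref{cor:lp}).

The difficulty is that hard covering instances do not embed into Euclidean space with any slack. For
instance, represent the edges of an $r$-uniform hypergraph by their incidence vectors. The edges through a
vertex lie in a ball of radius $\sqrt{r-1}$, but one ball of radius $\sqrt r$ contains all edges.
A large $\beta$ requires a large $r$, and then the gap in the radius vanishes.

Our lifting theorem (Theorem~\ref{thm:lift}) avoids this loss in two steps. First, we embed a
vector space of symmetric tensors over $\F_2$ into Euclidean space. Its \emph{lines} in the directions of
the rank-one tensors fit into unit balls, whereas the points in any ball of radius $c$ lie on a
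constant number of lines. The construction provides $R$ directions at a cost of only
$(\log R)^{O(1)}$ in the exponent of its size. Second, we label a few lines at random with vertices of
the hypergraph, and we keep the points whose lines display a whole edge. A vertex cover selects lines that
contain all these points. We prove that no set of lines does better by more than a constant factor, even
if it is chosen with full knowledge of the labels.

\paragraph{Related work}
With exactly $k$ centers, a $(1+\eps)$-approximation can be computed in time exponential in $k$
using coresets~\cite{bhi}. Faster algorithms in low dimensions and lower bounds on the running time
are given in~\cite{bfm,blank}. Cohen-Addad and Karthik~\cite{ck} obtain hardness results for
$k$-means and $k$-median by embedding covering problems into $\ell_p$. Together with
Lee~\cite{ckl}, they ask which hard set systems are embeddable, and they propose the Johnson Coverage
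Hypothesis, which concerns covering $z$-sets by their $(z-1)$-subsets. Guruswami and Sandeep~\cite{gs}
study the minimization version of that problem. The centers of our lines play the role of the
$(z-1)$-subsets in~\cite{ckl}. We do not use the hypothesis. Our only complexity-theoretic input is
the hardness of hypergraph vertex cover, due to Dinur, Guruswami, Khot and Regev~\cite{dgkr}. Guruswami and
Lee~\cite{gl} have used a different random construction to transfer that hardness to structured instances.

Both steps of our proof have predecessors. The weight that we put on tensors is a variant of the
Reed--Muller test~\cite{bkssz} behind the short code~\cite{shortcode}; see~\cite{gvz} for the
relation between such tests and metric embeddings. Describing a large set through a small sample is the idea of
the container method~\cite{bms,st}. Replacing sparse sets by dense ones, one at a time, is a
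technique from transference theorems~\cite{cg,cfz}. We prove the statements that we need directly,
because our bound depends on their parameters.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes the notation and recalls the two upper bounds. Section~\ref{sec:lines}
contains the geometric construction, and Section~\ref{sec:lift} the lifting theorem. We derive
the lower bounds in Section~\ref{sec:threshold} and list open questions in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Covering by balls}
Let $P\subset\R^d$ be a set of $n$ points. All balls are closed. We write $N(P,\rho)$ for the least number of balls
of radius $\rho$ that cover $P$, and $\Nin(P,\rho)$ for the least number if the centers must lie in $P$.
The \emph{fractional covering number} $N^*(P,\rho)$ is the least total mass of a measure on $P$ that
has mass at least $1$ within distance $\rho$ of every point of $P$.

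The optimal radius $\opt$ of the \emph{continuous} $k$-center problem is the least $\rho$ with
$N(P,\rho)\le k$. In the \emph{discrete} problem, it is the least $\rho$ with $\Nin(P,\rho)\le k$, and an
algorithm has to choose its centers in $P$. A $(c,\beta)$-approximation returns at most $\beta k$ centers
such that every point is within distance $c\cdot\opt$ of one of them. It may be randomized, with success
probability at least $2/3$. The factor $c$ is always a constant, and the $O$-notation may depend on it.

We need one fact about Euclidean balls, which goes back to Rankin~\cite{rankin}. It says that a constant
number of well-separated points already certifies a large enclosing radius, in any dimension.

\begin{lemma}\label{lem:pack}
If $m$ points in a ball of radius $\rho$ have pairwise distances at least $\Delta>\sqrt2\rho$, then
$m\le\Delta^2/(\Delta^2-2\rho^2)$.
\end{lemma}
\begin{proof}
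Let the ball be centered at the origin, and let $x_1,\dots,x_m$ be the points. Then
\[
\frac{m(m-1)}{2}\Delta^2\le\sum_{i<j}\|x_i-x_j\|^2
=m\sum_i\|x_i\|^2-\Big\|\sum_i x_i\Big\|^2\le m^2\rho^2 ,
\]
and the claim follows by solving for $m$.
\end{proof}

\paragraph{Upper bounds}
The next two statements are folklore. They hold for the continuous and the discrete problem.

\begin{lemma}\label{lem:above}
For $c>\sqrt2$, there is a polynomial-time $(c,\beta)$-approximation with
$\beta=\lfloor c^2/(c^2-2)\rfloor$.
\end{lemma}
\begin{proof}
Choose up to $\beta k$ input points, each as far as possible from the previous ones. If some point is still at
distance $\Delta>c\cdot\opt$ from all of them, we have $\beta k+1$ points with pairwise distances at least
$\Delta$. One optimal ball contains $\beta+1$ of them, which contradicts Lemma~\ref{lem:pack}.
\end{proof}

\begin{lemma}\label{lem:greedy}
For $c>1$, there is a polynomial-time $(c,1+\ln n)$-approximation.
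\end{lemma}
\begin{proof}
In the discrete problem, run the greedy set cover algorithm for each of the $O(n^2)$ possible radii, and
take the least radius for which it uses at most $(1+\ln n)k$ balls.

For the continuous problem, we use that every finite set $Q$ has a subset of $O(1+1/(c-1))$ points whose
smallest enclosing ball, enlarged by the factor $c$, contains $Q$~\cite{bc}. Call the centers and the radii of the smallest enclosing balls of all
such small subsets of $P$ \emph{candidates}. For each candidate radius $\rho$, run the greedy algorithm on the
balls of radius $c\rho$ around the candidate centers. For some candidate $\rho\le\opt$, there are $k$ such balls that
cover $P$, and we conclude as before.
\end{proof}

\paragraph{Hypergraphs}
Every hypergraph $H=(V,E)$ in this paper has at least one edge, and its edges are non-empty. A \emph{vertex cover} is a set
of vertices that meets every edge, and $\tau(H)$ is the least size of a vertex cover. The fractional
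cover number $\tau^*(H)$ is the least total weight of non-negative vertex weights that sum to at least $1$ on
every edge. Note that $1\le\tau^*(H)\le\tau(H)\le|V|$. Dinur et al.~\cite{dgkr} prove the following with
any constant smaller than $b-1$ in place of $b-2$.

\begin{theorem}\label{thm:dgkr}
Fix an integer $b\ge4$. Given a $b$-uniform hypergraph $G$ and a positive integer $s$, it is NP-hard to
distinguish $\tau(G)\le s$ from $\tau(G)\ge(b-2)s$.
\end{theorem}

\paragraph{Tail bounds}
For a binomial random variable $Y$, we use the Chernoff bounds
\begin{equation}\label{eq:chernoff}
\Pr[Y\le\mu/2]\le e^{-\mu/8}\ \text{ if }\mathbb{E}Y\ge\mu,
\qquad
\Pr[Y\ge2\mu]\le e^{-\mu/3}\ \text{ if }\mathbb{E}Y\le\mu .
\end{equation}

\section{Point sets whose clusters are lines}
\label{sec:lines}

We now construct a point set with a family of lines such that covering a subset by balls of any
radius between $1$ and $c$ is equivalent, up to a constant factor, to covering it by lines.

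\paragraph{Notations.}
Let $h\ge2$ and $X=\F_2^h$. A \emph{form of order $t$} is a map $f:X^t\to\F_2$ that is linear in each
argument and invariant under permutations of the arguments. The forms of order $t$ are a vector space of
dimension at most $h^t$. For $a\in X\setminus\{0\}$, we call
\[
\phi_a(y_1,\dots,y_t)=\langle a,y_1\rangle\cdots\langle a,y_t\rangle
\]
a \emph{power}. The $R=2^h-1$ powers are non-zero and distinct, because
$\phi_a(y,\dots,y)=\langle a,y\rangle$. The \emph{weight} of a map $f$ from $X^t$ to a vector space is
\[
w(f)=2^t\cdot\Pr_{y\in X^t}[f(y)\neq0],
\]
where $y$ is uniformly distributed. Every power has weight $1$. We set $\lambda_t=2-2^{1-t}$.

\paragraph{A gap in the weights.}
All other non-zero forms are almost twice as heavy as the powers.

\begin{lemma}\label{lem:forms}
Let $t\ge2$. The sum of two distinct powers of order $t$ is not a power. Every non-zero form of order $t$
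that is not a power has weight at least $\lambda_t$.
\end{lemma}
\begin{proof}
For a form $f$ of order $t$, let $S(f)$ be the image of the linear map $y\mapsto f(y,\cdot,\dots,\cdot)$.
It is a space of forms of order $t-1$, and
\begin{equation}\label{eq:slice}
w(f)=\frac{2}{|S(f)|}\sum_{g\in S(f)}w(g).
\end{equation}
If $f$ is a power, then $\dim S(f)=1$. Conversely, if $\dim S(f)=1$, then
$f=\langle a,y_1\rangle\, g(y_2,\dots,y_t)$ with $a\ne0$ and $g\neq0$. By symmetry, $f$ vanishes as soon as
$\langle a,y_i\rangle=0$ for one argument $y_i$. By multilinearity, $f$ is a multiple of $\phi_a$, and so
$f=\phi_a$. For $a\ne a'$, the vectors $a$ and $a'$ are linearly independent, so $S(\phi_a+\phi_{a'})$ contains two distinct
powers of order $t-1$. This proves the first claim.

We prove the second claim by induction on $t$. Let $f\ne0$ not be a power, so that $S=S(f)$ has at least four
elements. If $t=2$, every non-zero element of $S$ has weight $1$, and \eqref{eq:slice} gives
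$w(f)\ge3/2=\lambda_2$.

Let $t\ge3$, and let $A$ be the set of powers in $S$. By the first claim, $A$ and $A+g$ are disjoint for
every $g\in A$. Hence $|A|\le|S|/2$. It follows that at least three quarters of the elements of $S$ are
non-zero, and at least one quarter are neither zero nor a power. By \eqref{eq:slice} and the induction
hypothesis,
\[
w(f)\ge2\Big(\frac34+\frac{\lambda_{t-1}-1}{4}\Big)=1+\frac{\lambda_{t-1}}{2}=\lambda_t .\qedhere
\]
\end{proof}

\paragraph{Sites and lines.}
From now on, let $1\le c<\sqrt2$, and fix an even $t\ge2$ such that $\lambda:=\lambda_t>c^2$. Let $q=2^\ell$
with $\ell\ge1$. We denote by $W$ the vector space of all maps $z:X^t\to\F_2^\ell$ whose $\ell$ components
are forms of order $t$, and we call its elements \emph{sites}. We have $q^2\le|W|\le q^{h^t}$.

\begin{definition}
For a site $z$ and $a\in X\setminus\{0\}$, the \emph{line} through $z$ with \emph{direction} $a$ is the set
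$\{z+\phi_a\cdot x : x\in\F_2^\ell\}$. Two sites are \emph{collinear} if they lie on a common line.
\end{definition}

For each of the $R$ directions, the lines partition $W$ into $U:=|W|/q$ sets of size $q$.

\begin{lemma}\label{lem:incidence}
\begin{enumerate}
\item[(a)] If $z$ and $z'$ are not collinear, then $w(z-z')\ge\lambda$.
\item[(b)] Let $L$ and $L'$ be lines with different directions through a site $z$. Then $L\cap L'=\{z\}$,
and no site of $L\setminus\{z\}$ is collinear with a site of $L'\setminus\{z\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two sites are collinear if and only if the components of their difference span a subspace of
$\{0,\phi_a\}$ for some $a$.

(a) The span of the components of $z-z'$ contains a non-zero form that is not a power, or it contains two
distinct powers and therefore their sum. In both cases it contains a form $f$ with $w(f)\ge\lambda$, by
Lemma~\ref{lem:forms}. The map $z-z'$ is non-zero wherever $f$ is.

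(b) Let $a\ne a'$, and let $x,x'\in\F_2^\ell$ be non-zero. Since $x$ and $x'$ are equal or linearly independent,
some linear functional takes the value $1$ on both. Hence the components of $\phi_ax+\phi_{a'}x'$ span a
space that contains $\phi_a+\phi_{a'}$, which is neither zero nor a power. So $z+\phi_ax$ and
$z+\phi_{a'}x'$ are distinct and not collinear.
\end{proof}

\paragraph{The embedding.}
We use one real coordinate for each pair $(y,x)\in X^t\times\F_2^\ell$. Set $\theta=(2/|X|)^{t/2}$, which
is rational. For a site $z$ and a set $A$ of directions, define the point $\psi(z,A)$ by
\[
\psi(z,A)_{(y,x)}=
\begin{cases}
\theta&\text{if $z(y)=x$ and $\phi_a(y)=0$ for all $a\in A$,}\\
0&\text{otherwise.}
\end{cases}
\]
We abbreviate $\psi(z)=\psi(z,\emptyset)$. Counting the coordinates in which two points differ gives
\begin{equation}\label{eq:dist}
\|\psi(z)-\psi(z')\|^2=2w(z-z'),\qquad \|\psi(z,A)-\psi(z,A\cup\{a\})\|^2\le w(\phi_a)=1 .
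\end{equation}
The point $\psi(z,A)$ does not change if we add $\phi_ax$ to $z$, for $a\in A$. In particular,
$\psi(z,\{a\})$ depends only on the line through $z$ with direction $a$. We call it the \emph{center} of
that line.

To handle the discrete problem, we will make the centers input points, and we need a cheap way to cover them. For each direction
$a$, fix another direction $a'$. We call the points $\psi(z,\{a,a'\})$ \emph{hubs}. Such a point depends only on the
coset of $z$ modulo the space of all $\phi_ax+\phi_{a'}x'$, which has $q^2$ elements by
Lemma~\ref{lem:incidence}(b). Together with \eqref{eq:dist}, this shows the following.

\begin{observation}\label{obs:centers}
If $z$ lies on a line $L$, then $\psi(z)$ is within distance $1$ of the center of $L$. Every center is
within distance $1$ of a hub. There are at most $RU/q$ hubs.
\end{observation}

In the other direction, a ball of radius $c$ is not much more useful than a line. Let
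$\kappa=\lambda/(\lambda-c^2)$, a constant that depends only on $c$.

\begin{lemma}\label{lem:ball}
For every ball of radius $c$, the sites that $\psi$ maps into the ball are covered by at most $\kappa^2$ lines.
\end{lemma}
\begin{proof}
Let $Q$ be the set of these sites. By \eqref{eq:dist} and Lemma~\ref{lem:incidence}(a), non-collinear sites have images at
distance at least $\sqrt{2\lambda}$. By Lemma~\ref{lem:pack}, any set of pairwise non-collinear sites in
$Q$ has at most $\kappa$ elements. Take a maximal such set $I$. Every site of $Q$ lies on a line through a site of $I$.

Fix $z\in I$. From each line through $z$ that contains another site of $Q$, choose one such site. The chosen
sites are distinct and pairwise non-collinear by Lemma~\ref{lem:incidence}(b), so there are at most $\kappa$ of these lines.
If there is none, we take one arbitrary line through $z$. Over all $z\in I$, we obtain at most $\kappa^2$
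lines that cover $Q$.
\end{proof}

\section{Lifting hypergraphs to point sets}
\label{sec:lift}

Let $H=(V,E)$ be a hypergraph whose edges have at most $r$ vertices, where $r\ge2$. We will select a random
set of sites such that the number of lines needed to cover it is proportional to $\tau(H)$. The upper bound
will be immediate. For the lower bound, we assume that a small cover exists, and we gradually replace the random labels
of the lines by long lists of labels. We then count the sites whose lists display an edge in two ways, and obtain a
contradiction.

\paragraph{More notations.}
Let $h$ be the least integer with $R=2^h-1\ge2r$, so that $R\le4r$. We number the directions $1,\dots,R$, and
we write $L_i(z)$ for the line through $z$ with direction $i$. Set
\[
M=100R|V|,\qquad \pi=\frac{1}{R|V|},\qquad \eta=M^{-4},\qquad \sigma=M^{-8},\qquad
\alpha_i=M^{-6(R+1-i)}
\]
for $0\le i\le R$. Let $q$ be the least power of two with $q\ge M^{14R}$. We use the sites and lines of
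Section~\ref{sec:lines} for these values of $h$ and $q$. Recall that each direction has $U\ge q$ lines. We
set $u=U/|V|$.

\paragraph{The construction.}
Label the lines independently at random. For each $v\in V$, a line receives the label $v$ with probability
$\pi$. With the remaining probability $1-1/R$, it stays unlabeled. Let $\Lambda_v$ be the set of lines with
label $v$. Its expected size is $\pi RU=u$.

A site is \emph{active} if there is an edge of $H$ all of whose vertices occur as labels of lines through
the site. The point set $P$ consists of the points $\psi(z)$ for all active sites $z$, the centers of all
lines, and all hubs.

\paragraph{Tables.}
The following notion describes a cover together with the lists that replace the labels.

\begin{definition}
A \emph{table} $T$ either \emph{blocks} a line $L$ or assigns a list $T(L)\subseteq V$ to it. A site $z$ is
\emph{alive} in $T$ if no line through $z$ is blocked, and there are an edge $e\in E$ and an injective
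map $\iota:e\to\{1,\dots,R\}$ such that $v\in T(L_{\iota(v)}(z))$ for all $v\in e$.

For a line $L$ and $v\in V$, let $T[L,v]$ be the table that assigns the list $\{v\}$ to $L$ and agrees with $T$
on all other lines. We write $f_T(L,v)$ for the fraction of the sites of $L$ that are alive in $T[L,v]$.
\end{definition}

There are too many tables for a union bound. However, we will only be interested in the lines on which
$f_T(\cdot,v)$ is large, and this set has a short approximate description. Given $T$, $i$ and $v$, we say that a set $F$ of
lines with direction $i$ \emph{errs} on a line $L$ with direction $i$ if
\[
\text{$f_T(L,v)>\alpha_i$ and $L\notin F$,}\qquad\text{or}\qquad\text{$f_T(L,v)\le\alpha_i/4$ and $L\in F$.}
\]

\begin{lemma}\label{lem:family}
For every direction $i$ and every $v\in V$, there is a family $\family_{i,v}$ of at most $e^{\eta U}$ sets
of lines with direction $i$ such that, for every table $T$, some $F\in\family_{i,v}$ errs on at most
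$\eta U$ lines. The family does not depend on the labels.
\end{lemma}
\begin{proof}
Let $\mu=\alpha_iq\sigma^{R-1}$. Then $\mu\ge M^{-6R}M^{14R}M^{-8(R-1)}=M^8$. Let $T$ be a table and $Z$ a
set of lines. For a line $L$ with direction $i$, let $Y(L)$ be the number of sites of $L$ that are alive in
$T[L,v]$ and whose other $R-1$ lines all belong to $Z$. Define
\[
F(Z,T)=\{L\text{ with direction }i : Y(L)\ge\mu/2\}.
\]
Whether a site of $L$ is alive in $T[L,v]$ depends only on the entries of $T$ for its other $R-1$ lines.
Hence $F(Z,T)$ is determined by $Z$ and the restriction of $T$ to $Z$.

Let $\family_{i,v}$ consist of all sets $F(Z,T)$ with $|Z|\le2\sigma RU$. There are $RU$ lines, so there are at
most $(e/(2\sigma))^{2\sigma RU}$ choices for $Z$. Each line of $Z$ has $2^{|V|}+1\le e^{2|V|}$ possible entries.
The numbers $R$, $2|V|$ and $\ln(e/(2\sigma))$ are all at most $M$, and so
\[
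\ln|\family_{i,v}|\le2\sigma RU\Big(\ln\frac{e}{2\sigma}+2|V|\Big)\le4M^{-6}U\le\eta U .
\]

Now fix $T$, and put each line into $Z$ independently with probability $\sigma$. By
Lemma~\ref{lem:incidence}(b), no line other than $L$ contains two sites of $L$. Therefore, $Y(L)$ is binomially
distributed with mean $f_T(L,v)\,q\sigma^{R-1}$. This mean exceeds $\mu$ if $f_T(L,v)>\alpha_i$, and it is at
most $\mu/4$ if $f_T(L,v)\le\alpha_i/4$. By \eqref{eq:chernoff}, the set $F(Z,T)$ errs on $L$ with probability at
most $e^{-\mu/12}\le\eta/4$.

By Markov's inequality, $F(Z,T)$ errs on more than $\eta U$ lines with probability at most $1/4$, and
$|Z|>2\sigma RU$ holds with probability at most $1/2$. Some choice of $Z$ avoids both events.
\end{proof}

\paragraph{Correctness.}
We use only two properties of the random labels.

\begin{lemma}\label{lem:typical}
With probability at least $0.99$, both of the following hold.
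\begin{enumerate}
\item[(a)] $|\Lambda_v|\le2u$ for all $v\in V$.
\item[(b)] $|F|\le M^{-2}U+\frac{2}{\pi}\,|F\cap\Lambda_v|$ for all directions $i$, all $v\in V$ and all
$F\in\family_{i,v}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:chernoff}, property (a) fails with probability at most $|V|e^{-u/3}$. A set $F$ can violate (b)
only if $|F|>M^{-2}U$ and $|F\cap\Lambda_v|<\pi|F|/2$. For a fixed $F$, this has probability at most
$e^{-\pi M^{-2}U/8}\le e^{-2\eta U}$. By Lemma~\ref{lem:family}, property (b) fails with probability at most
$R|V|e^{-\eta U}$. Since $u\ge\eta U\ge M^{10}$, the two probabilities sum to less than $0.01$.
\end{proof}

\begin{lemma}\label{lem:complete}
If property (a) holds, then $\Nin(P,1)\le3u\,\tau(H)$ and $N^*(P,1)\le3u\,\tau^*(H)$.
\end{lemma}
\begin{proof}
Let $C$ be a minimum vertex cover. Place a unit ball at every hub and at the center of every line with a label in $C$.
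Every active site lies on such a line, so these balls cover $P$ by Observation~\ref{obs:centers}. Their number
is at most $2u|C|+RU/q\le2u|C|+u\le3u\,\tau(H)$.

For the second claim, take an optimal fractional cover of $H$. Put mass $1$ on every hub, and for every line
in $\Lambda_v$, add the weight of $v$ to the mass of its center. The same count applies.
\end{proof}

\begin{lemma}\label{lem:sound}
If property (b) holds, then every set $\cover$ of lines that covers all active sites satisfies
$|\cover|>u\,\tau(H)/16$.
\end{lemma}
\begin{proof}
Write $\tau=\tau(H)$, and assume that $|\cover|\le u\tau/16$. We define tables $T_0,\dots,T_R$, each of which blocks
exactly the lines in $\cover$. In $T_0$, an unblocked line has the list $\{v\}$ if its label is $v$, and the empty
list if it is unlabeled. For $i\ge1$ and $v\in V$, let
\[
B_{i,v}=\{L\text{ with direction }i : f_{T_{i-1}}(L,v)>\alpha_i\}.
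\]
The table $T_i$ assigns the list $\{v\in V: L\notin B_{i,v}\}$ to every unblocked line $L$ with direction $i$, and it
agrees with $T_{i-1}$ on all other lines. Let $\delta_i$ be the fraction of all sites that are alive in $T_i$.

We first show that few sites are alive. A site that is alive in $T_0$ would be active and not covered by
$\cover$, so $\delta_0=0$. Let $i\ge1$, and let $z$ be alive in $T_i$ because of an edge $e$ and a map $\iota$. If $\iota$ does not take
the value $i$, then $z$ is also alive in $T_{i-1}$. Otherwise $\iota(v)=i$ for exactly one $v$. Then $L=L_i(z)$ is
not in $B_{i,v}$, and $z$ is alive in $T_{i-1}[L,v]$. For a fixed $v$, this applies to a fraction of at most
$\alpha_i$ of the sites on each line with direction $i$. Hence $\delta_i\le\delta_{i-1}+|V|\alpha_i$. Since
$\alpha_{i-1}=M^{-6}\alpha_i$, we obtain
\begin{equation}\label{eq:few}
\delta_i\le2|V|\alpha_i\qquad\text{for }0\le i\le R .
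\end{equation}
In particular, $\delta_R\le2|V|M^{-6}<1/2$.

Next, we bound the size of $B_{i,v}$. Let $\cover_{i,v}$ be the set of lines in $\cover$ with direction $i$ and
label $v$. Choose $F\in\family_{i,v}$ for the table $T_{i-1}$ as in Lemma~\ref{lem:family}, so that
$|B_{i,v}|\le|F|+\eta U$. Consider a line $L\in F\cap\Lambda_v$ that is not blocked and on which $F$ does not err.
It satisfies $f_{T_{i-1}}(L,v)>\alpha_i/4$. Its list in $T_{i-1}$ is still $\{v\}$, so $T_{i-1}[L,v]=T_{i-1}$,
and more than $\alpha_iq/4$ of its sites are alive in $T_{i-1}$. These lines are pairwise disjoint, and $T_{i-1}$
has $\delta_{i-1}qU$ alive sites. By \eqref{eq:few}, the number of these lines is at most
\[
\frac{4\delta_{i-1}U}{\alpha_i}\le8|V|M^{-6}U\le\eta U .
\]
It follows that $|F\cap\Lambda_v|\le|\cover_{i,v}|+2\eta U$. Property (b) now gives
\begin{equation}\label{eq:bad}
|B_{i,v}|\le\eta U+M^{-2}U+\frac2\pi\big(|\cover_{i,v}|+2\eta U\big)\le2M^{-2}U+2R|V|\,|\cover_{i,v}| .
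\end{equation}

Finally, we show that most sites are alive in $T_R$. Call a pair $(i,v)$ \emph{bad} for a site $z$ if
$L_i(z)\in B_{i,v}$. If $z$ is uniformly distributed, then $L_i(z)$ is uniformly distributed among the $U$ lines
with direction $i$. The sets $\cover_{i,v}$ are disjoint, and $|\cover|/U\le\tau/(16|V|)$. By \eqref{eq:bad}, the
expected number of bad pairs is
\[
\frac1U\sum_{i,v}|B_{i,v}|\le2R|V|M^{-2}+\frac{2R|V|\,|\cover|}{U}\le\frac{1}{100}+\frac{R\tau}{8}.
\]
So $z$ has at least $R\tau/2$ bad pairs with probability at most $1/100+1/4$. It lies on a blocked line
with probability at most $|\cover|/U\le1/16$. Hence, more than half of the sites lie on no blocked line and have
fewer than $R\tau/2$ bad pairs.

Let $z$ be such a site. Fewer than $\tau$ vertices occur in $R/2$ or more of its bad pairs. These vertices are not a
vertex cover, so some edge $e$ contains none of them. Every $v\in e$ then belongs to the list $T_R(L_i(z))$ for more than
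$R/2\ge r\ge|e|$ directions $i$. We can therefore choose distinct directions for the vertices of $e$ one after the
other, and $z$ is alive in $T_R$. This shows $\delta_R>1/2$, a contradiction.
\end{proof}

\paragraph{Analysis.}
Since $R\le q$, the set $P$ has at most $|W|+RU+RU/q\le3|W|$ points. They have $(R+1)^tq$ coordinates,
each equal to $0$ or $\theta$. Moreover,
\[
\log|W|\le h^t\log q=O\big(r(\log r)^t\log(r|V|)\big).
\]
We can list the sites and lines, draw the labels, and test every site against every edge in time polynomial
in $|W|$ and $|E|$. Note that $|E|\le(|V|+1)^r\le|W|$. The families $\family_{i,v}$ occur only in the proof
and need not be computed.

\begin{theorem}[Lifting Theorem]\label{thm:lift}
For every $1\le c<\sqrt2$, there are constants $K$ and $t$ and a randomized algorithm with the following
property. Given a hypergraph $H=(V,E)$ whose edges have at most $r$ vertices, $r\geq2$, it computes a
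point set $P$ and a number $u\ge2^r$ such that, with probability at least $0.99$,
\[
\frac{u\,\tau(H)}{K}<N(P,c)\le\Nin(P,1)\le3u\,\tau(H)
\qquad\text{and}\qquad N^*(P,1)\le3u\,\tau^*(H).
\]
The size of $P$ and the running time are at most $\exp\big(O(r(\log r)^t\log(r|V|))\big)$.
\end{theorem}
\begin{proof}
We have $u\ge q/|V|\ge2^r$. Assume that the labels have both properties of Lemma~\ref{lem:typical}. The upper bounds are
Lemma~\ref{lem:complete}. By Lemma~\ref{lem:ball}, the active sites can be covered by at most $\kappa^2N(P,c)$
lines. Lemma~\ref{lem:sound} gives the lower bound with $K=16\kappa^2$.
\end{proof}

\section{The threshold $\sqrt2$}
\label{sec:threshold}

The lifting theorem preserves any gap in $\tau(H)$ up to a constant factor. To make the gap nearly logarithmic in
the number of points, we need hypergraphs whose gap is nearly $r$ and for which $\log|V|$ is much smaller than $r$.
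A standard product provides them.

\begin{definition}
Let $G=(V,E)$ and $G'=(V',E')$ be hypergraphs. Their \emph{lexicographic product} $G\circ G'$ has the vertex set
$V\times V'$. For every $e\in E$ and every choice of edges $e'_v\in E'$, one for each $v\in e$, it has the edge
$\bigcup_{v\in e}\{v\}\times e'_v$. We write $G^j$ for the product of $j$ copies of $G$.
\end{definition}

\begin{lemma}\label{lem:product}
$\tau(G\circ G')=\tau(G)\,\tau(G')$.
\end{lemma}
\begin{proof}
For $C\subseteq V\times V'$, let $D$ be the set of all $v\in V$ such that $\{v':(v,v')\in C\}$ is a vertex cover
of $G'$. The edges $e'_v$ are chosen independently of each other. Hence some edge of $G\circ G'$ avoids $C$ if
and only if some edge of $G$ avoids $D$. Since $|C|\ge|D|\,\tau(G')$, every vertex cover has at least
$\tau(G)\tau(G')$ elements. The Cartesian product of two minimum vertex covers attains this bound.
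\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $1\le c<\sqrt2$ and $0<\eps<1$. The following statements hold for the continuous and for the discrete Euclidean
$k$-center problem, even in dimension $O(\log n)$.
\begin{enumerate}
\item[(a)] Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is no polynomial-time $(c,\beta)$-approximation for any
constant $\beta$.
\item[(b)] Unless $\mathrm{NP}\subseteq\mathrm{BPTIME}\big(2^{(\log n)^{O(1)}}\big)$, there is no
polynomial-time $(c,(\log n)^{1-\eps})$-approximation.
\end{enumerate}
\end{theorem}
\begin{proof}
By increasing $c$, we may assume that it is rational. Fix $c'$ with $c<c'<\sqrt2$. Let $(G,s)$ be an instance of the
problem in Theorem~\ref{thm:dgkr}, where $G$ is $b$-uniform and has $\nu$ vertices. We specify $b$ and an integer
$j\ge1$ below. The hypergraph $G^j$ has $\nu^j$ vertices and edges of size $r=b^j$, and it can be computed in time
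$\nu^{O(jr)}$. Apply Theorem~\ref{thm:lift} to $G^j$ with the radius $c'$, call the resulting point set $P'$, and let
$k=\lceil3us^j\rceil\le4us^j$.

Let $n=|P'|$. A random projection~\cite{achlioptas} maps $P'$ to a set $P$ in dimension $O(\log n)$ such that,
with probability at least $0.99$, no distance increases and no distance shrinks by more than the factor
$c'/c$. In that case $\Nin(P,1)\le\Nin(P',1)$. Moreover, the inverse map $P\to P'$ extends to a
$(c'/c)$-Lipschitz map between the two Euclidean spaces by Kirszbraun's theorem~\cite{kirszbraun}, so that
$N(P,c)\ge N(P',c')$. By Lemma~\ref{lem:product}, the following holds with probability at least $0.98$:
\begin{align*}
\Nin(P,1)&\le k&&\text{if }\tau(G)\le s,\\
N(P,c)&>\frac{(b-2)^j}{4K}\,k&&\text{if }\tau(G)\ge(b-2)s .
\end{align*}
Suppose that we have a $(c,\beta)$-approximation with $\beta\le(b-2)^j/(4K)$. We run it on $(P,k)$, and we accept if
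it returns at most $\beta k$ centers whose balls of radius $c$ cover $P$. In the first case, $\opt\le1$ for both versions of
the problem, and we accept with probability at least $0.98\cdot2/3$. In the second case, we accept with probability
at most $0.02$. This decides an NP-hard problem with bounded error.

For (a), take $b=4$ and a constant $j$ with $2^j\ge4K\beta$. Then $r$ is constant, and the reduction runs in
polynomial time.

For (b), let $\gamma=\log_b(b-2)$. Choose constants $b$ and $A$ so large that $\gamma>(1-\eps)(1+2/A)$, and
let $j$ be the least positive integer with $r=b^j\ge(\log\nu)^A$. Then $\log(\nu^j)\le r^{1/A}\log r$. For large $\nu$,
Theorem~\ref{thm:lift} gives
\[
\log n=O\big(r^{1+1/A}(\log r)^{t+1}\big)\le r^{1+2/A},
\]
and therefore $(\log n)^{1-\eps}\le r^\gamma/(4K)=(b-2)^j/(4K)$. Since $r\le b(\log\nu)^A$, the total running time is
$2^{(\log\nu)^{O(1)}}$.
\end{proof}

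By Lemma~\ref{lem:above}, the constant $\sqrt2$ in the theorem cannot be increased. By Lemma~\ref{lem:greedy}, the
exponent of $\log n$ cannot be raised above $1$ for any $c>1$. The same instances also determine the threshold in other
norms.

\begin{corollary}\label{cor:lp}
Let $1\le p\le2$, and consider the $k$-center problem in $\ell_p$ with unrestricted dimension. For $c>2^{1/p}$,
there is a polynomial-time $(c,\lfloor c^p/(c^p-2)\rfloor)$-approximation. For $1\le c<2^{1/p}$, statements (a) and
(b) of Theorem~\ref{thm:main} hold.
\end{corollary}
\begin{proof}
The metric $\|x-y\|_p^{p/2}$ embeds isometrically into Hilbert space~\cite{schoenberg}. So Lemma~\ref{lem:pack}
holds in $\ell_p$ with $p$-th powers in place of squares, and the proof of Lemma~\ref{lem:above} gives the first claim.

For the second claim, omit the projection in the proof of Theorem~\ref{thm:main}, choose $c'$ with
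$c^{p/2}<c'<\sqrt2$, and use the set $P'/\theta$, which consists of $0/1$-vectors. For two such vectors, $\|x-x'\|_p^p=\|x-x'\|_2^2$. So in the first
case, $\opt\le\theta^{-2/p}$. The center $y$ of any ball can be moved into the unit cube without losing a point, and then
$\|x-y\|_2^2\le\|x-y\|_p^p$ for every $0/1$-vector $x$. So in the second case, covering by $\ell_p$-balls of radius
$(c'/\theta)^{2/p}>c\,\theta^{-2/p}$ requires at least $N(P',c')$ balls. The rest of the proof is unchanged.
\end{proof}

Finally, we apply the lifting theorem to complete hypergraphs. This needs no complexity assumption.

\begin{theorem}\label{thm:gap}
For every $1\le c<\sqrt2$, there are Euclidean point sets $P$ of arbitrarily large size $n$ with
\[
N(P,c)\ge\frac{\log n}{(\log\log n)^{O(1)}}\cdot N^*(P,1).
\]
\end{theorem}
\begin{proof}
Let the edges of $H$ be all $r$-subsets of a set of $2r$ vertices. Then $\tau(H)=r+1$ and $\tau^*(H)=2$.
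Theorem~\ref{thm:lift} gives a set $P$ with $N(P,c)\ge\frac{r}{6K}N^*(P,1)$ and $\log n=O(r(\log r)^{t+1})$. For
$r\ge K$, we also have $n\ge N(P,c)\ge u\ge2^r$. Hence $r=\Omega(\log n/(\log\log n)^{t+1})$.
\end{proof}

For comparison, the greedy algorithm shows that $N(P,1)\le(1+\ln n)N^*(P,1)$ for every $P$. For $c>\sqrt2$, applying
Lemma~\ref{lem:pack} to a maximal $c$-separated subset of $P$ shows that $N(P,c)\le\frac{c^2}{c^2-2}N^*(P,1)$.

\section{Conclusion and Outlook}
\label{sec:conclusion}

In high-dimensional Euclidean space, enlarging the radius by a factor below $\sqrt2$ leaves the problem of covering
by balls essentially as hard to approximate as set cover, while any factor above $\sqrt2$ gives a constant-factor approximation.

Several questions remain. Our results do not decide the case $c=\sqrt2$, and we do not know whether $\beta$ must grow
as $c$ approaches $\sqrt2$ from above. They also do not narrow the gap between $1.82$ and $2$ for exactly $k$
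centers. Our reduction is randomized; apart from the projection, it would become deterministic with an explicit labeling that has the properties of
Lemma~\ref{lem:typical}. Finally, a factor $(\log n)^{\eps}$ separates our hardness result from the greedy algorithm,
and a power of $\log\log n$ separates the two bounds on the integrality gap. It would be interesting to know whether a
constant slack in the radius allows any algorithm to use $o(k\log n)$ centers.

\begin{thebibliography}{99}
\small

\bibitem{achlioptas} D.~Achlioptas. Database-friendly random projections: Johnson--Lindenstrauss with binary coins.
\emph{J. Comput. Syst. Sci.} 66, 2003.

\bibitem{bc} M.~B\u{a}doiu and K.~L.~Clarkson. Optimal core-sets for balls. \emph{Comput. Geom.} 40, 2008.

\bibitem{bhi} M.~B\u{a}doiu, S.~Har-Peled, and P.~Indyk. Approximate clustering via core-sets. \emph{STOC}, 2002.

\bibitem{bms} J.~Balogh, R.~Morris, and W.~Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.} 28, 2015.

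\bibitem{bfm} S.~Bandyapadhyay, Z.~Friggstad, and R.~Mousavi. Parameterized approximation algorithms for $k$-center
clustering and variants. \emph{AAAI}, 2022. arXiv:2112.10195.

\bibitem{shortcode} B.~Barak, P.~Gopalan, J.~H{\aa}stad, R.~Meka, P.~Raghavendra, and D.~Steurer. Making the long code
shorter. \emph{SIAM J. Comput.} 44, 2015.

\bibitem{bkssz} A.~Bhattacharyya, S.~Kopparty, G.~Schoenebeck, M.~Sudan, and D.~Zuckerman. Optimal testing of
Reed--Muller codes. \emph{FOCS}, 2010.

\bibitem{blank} L.~Blank, K.~Bringmann, P.~Chalermsook, Karthik~C.~S., B.~Kolbe, H.~Le, and G.~van Wordragen.
Fine-grained complexity of continuous Euclidean $k$-center. arXiv:2603.28265, 2026.

\bibitem{ck} V.~Cohen-Addad and Karthik~C.~S. Inapproximability of clustering in $L_p$ metrics. \emph{FOCS}, 2019.

\bibitem{ckl} V.~Cohen-Addad, Karthik~C.~S., and E.~Lee. Johnson Coverage Hypothesis: Inapproximability of $k$-means and
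$k$-median in $\ell_p$-metrics. \emph{SODA}, 2022. arXiv:2111.10912.

\bibitem{cfz} D.~Conlon, J.~Fox, and Y.~Zhao. A relative Szemer\'edi theorem. \emph{Geom. Funct. Anal.} 25, 2015.

\bibitem{cg} D.~Conlon and W.~T.~Gowers. Combinatorial theorems in sparse random sets. \emph{Ann. of Math.} 184, 2016.

\bibitem{dgkr} I.~Dinur, V.~Guruswami, S.~Khot, and O.~Regev. A new multilayered PCP and the hardness of hypergraph
vertex cover. \emph{SIAM J. Comput.} 34, 2005.

\bibitem{ds} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. \emph{STOC}, 2014.

\bibitem{fg} T.~Feder and D.~Greene. Optimal algorithms for approximate clustering. \emph{STOC}, 1988.

\bibitem{feige} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45, 1998.

\bibitem{gonzalez} T.~F.~Gonzalez. Clustering to minimize the maximum intercluster distance.
\emph{Theoret. Comput. Sci.} 38, 1985.

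\bibitem{gvz} P.~Gopalan, S.~Vadhan, and Y.~Zhou. Locally testable codes and Cayley graphs. \emph{ITCS}, 2014.

\bibitem{gl} V.~Guruswami and E.~Lee. Inapproximability of $H$-transversal/packing. arXiv:1506.06302, 2015.

\bibitem{gs} V.~Guruswami and S.~Sandeep. Approximate hypergraph vertex cover and generalized Tuza's conjecture.
arXiv:2008.07344, 2020.

\bibitem{hm} D.~S.~Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing
and VLSI. \emph{J. ACM} 32, 1985.

\bibitem{hn} W.-L.~Hsu and G.~L.~Nemhauser. Easy and hard bottleneck location problems. \emph{Discrete Appl. Math.} 1, 1979.

\bibitem{kirszbraun} M.~D.~Kirszbraun. \"Uber die zusammenziehende und Lipschitzsche Transformationen.
\emph{Fund. Math.} 22, 1934.

\bibitem{mmsw} K.~Makarychev, Y.~Makarychev, M.~Sviridenko, and J.~Ward. A bi-criteria approximation algorithm for
$k$-means. \emph{APPROX}, 2016.

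\bibitem{rankin} R.~A.~Rankin. On packings of spheres in Hilbert space. \emph{Proc. Glasgow Math. Assoc.} 2, 1955.

\bibitem{st} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent. Math.} 201, 2015.

\bibitem{schoenberg} I.~J.~Schoenberg. Metric spaces and positive definite functions.
\emph{Trans. Amer. Math. Soc.} 44, 1938.

\end{thebibliography}

\end{document}
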